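\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\Q}{\mathbb{Q}}\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\CP}{\mathcal{P}}\newcommand{\CD}{\mathcal{D}}
\newcommand{\CK}{\mathcal{K}}\newcommand{\CC}{\mathcal{C}}\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CU}{\mathcal{U}}\newcommand{\CZ}{\mathcal{Z}}\newcommand{\bH}{\mathbf{H}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fn}{\mathfrak{n}}\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Vol}{Vol}\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
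\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Integral Matrices with a Given Characteristic Polynomial in Small Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a monic polynomial over the ring of integers of a number field. The number of integral matrices with characteristic polynomial $\chi$ and norm at most $T$ has a known asymptotic. For regular $\chi$, Cai and Deng expressed its constant through zeta values of orders and the volume of a polytope. We localize the asymptotic to almost all balls of radius $T^{1-\theta}$, for every $\chi$ and every $0\le\theta<1/2$. The exponent $1/2$ is optimal. When $\chi$ is reducible, the constant depends on the scale, and we determine it: the polytope must be replaced by a smaller one, with one inequality for each flag of invariant subspaces. The proof follows the entropy of translated orbits along a path through a chain of parabolic subgroups.
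\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a number field of degree $d_0$ with ring of integers $\CO$, and put $F_\infty=\prod_{v|\infty}F_v$. Let $\chi\in\CO[x]$ be monic of degree $n\ge2$. Write $\chi=\chi_0\cdots\chi_r$ with $\chi_j$ monic and irreducible of degree $n_j$. The factors may repeat. If they do not, $\chi$ is called \emph{regular}. Denote by $X$ the scheme of $n\times n$ matrices with characteristic polynomial $\chi$. For $x\in M_n(F_\infty)$, let $\|x\|$ be the largest of the Frobenius norms of the $x_v$. With $d=n(n-1)/2$, one has
\begin{equation}\label{eq:global}
N(X,T):=\#\{A\in X(\CO): \|A\|\le T\}\sim C(\chi)\,T^{d_0d}(\log T)^r .
\end{equation}
For regular $\chi$, this is due to Eskin--Mozes--Shah \cite{EMS}, Shapira--Zheng \cite{SZ} and Zhang \cite{Zh}. The main theorem of Cai--Deng \cite[Theorem 1.2]{CD} writes $C(\chi)$ as an arithmetic factor, built from zeta functions of orders, times the volume $v_\chi$ of a polytope. Luo--Song--Zeng \cite{LSZ} have since removed the regularity and treated dilates of a fixed weight function.

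These results concern regions whose size is comparable to their distance from the origin. We determine the number of points in much smaller regions.

Call a matrix in $M_n(F_\infty)$ \emph{cyclic} if it has a cyclic vector at every place. Let $X^\circ$ be the set of cyclic matrices in $X(F_\infty)$. It is all of $X(F_\infty)$ if $\chi$ is regular. It carries a conjugation invariant measure $dx$, the quotient of Lebesgue measure on matrices by Lebesgue measure on characteristic polynomials. Put
\[X_T=\{x\in X^\circ:\|x\|\le T\},\quad W(x,R)=\{x'\in X^\circ:\|x'-x\|\le R\},\]
\[N(x,R)=\#\{A\in X(\CO):\|A-x\|\le R\}.\]
A statement holds for \emph{almost all} $x\in X_T$ if it holds outside a set of volume $o(\Vol X_T)$ as $T\to\infty$. The window $W(x,R)$ around a typical $x\in X_T$ has volume of order $(R^2/T)^{d_0d}$. So $T^{1/2}$ is the smallest power of $T$ at which an asymptotic can hold.

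To state the result, let $\bH=\{z\in\R^{r+1}:\sum_j n_jz_j=0\}$. For $J\subset\{0,\dots,r\}$, put
\[n_J=\sum_{j\in J}n_j,\qquad h_J(z)=\sum_{j\in J}n_jz_j+\frac{n_J(n-n_J)}2 .\]
Denote by $\CP(\theta)$ the set of $z\in\bH$ such that
\begin{equation}\label{eq:polytope}
\sum_{k=1}^{p-1}(n_{J_k}+n_{J_{k+1}})\,h_{J_1\cup\dots\cup J_k}(z)\ \ge\ \theta\sum_{k<l}n_{J_k}n_{J_l}
\end{equation}
for every ordered partition $(J_1,\dots,J_p)$ of $\{0,\dots,r\}$ into nonempty sets. In the coordinates $d_0n_jz_j$, the polytope $\CP(0)$ is the one in \cite[Lemma 6.1]{CD}. Put
\[\kappa_\chi(\theta)=\Vol\CP(\theta)/\Vol\CP(0),\]
where a point has volume one if $r=0$.

Over $\Q$, our result reads as follows.

\begin{thm}\label{thm:Q}
Assume $F=\Q$. Let $0\le\theta<1/2$, and let $R=T^{1-\theta+o(1)}$ with $R=o(T)$. Then, for almost all $x\in X_T$,
\[N(x,R)\sim\kappa_\chi(\theta)\,C(\chi)\,T^{d}(\log T)^r\cdot\frac{\Vol W(x,R)}{\Vol X_T}.\]
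\end{thm}

For regular $\chi$, \cite[Theorem 1.1]{CD} turns the constant into
\[\kappa_\chi(\theta)C(\chi)=\lim_{s\to1}(s-1)^{r+1}\zeta_{\Z[x]/(\chi)}(s)\cdot\frac{\kappa_\chi(\theta)\,v_\chi\, w_n}{\prod_{k=2}^n\pi^{-k/2}\Gamma(k/2)\zeta(k)},\]
where $v_\chi=n^{r-1}\prod_jn_j$ and $w_n$ is the volume of the unit ball of $\R^d$.

For an arbitrary number field, we prove the following.

\begin{thm}\label{thm:main}
Let $\chi\in\CO[x]$ be any monic polynomial of degree $n\ge2$. There is a locally constant function $c_\chi\ge0$ on $X^\circ$ with the following properties.
\begin{enumerate}
\item $\int_{X_T}c_\chi(x)\,dx\sim C(\chi)T^{d_0d}$.
\item Let $0\le\theta<1/2$, and let $R=T^{1-\theta+o(1)}$ with $R=o(T)$. Then, for almost all $x\in X_T$,
\[N(x,R)=\bigl(\kappa_\chi(\theta)\,c_\chi(x)+o(1)\bigr)\,\Vol W(x,R)\,(\log T)^r .\]
\item If $R\le T^{1-\theta}$ with $\theta>1/2$, then $N(x,R)=0$ for almost all $x\in X_T$.
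\end{enumerate}
\end{thm}

\begin{remark}
By Proposition \ref{prop:volume}, $(1-\theta)^r\le\kappa_\chi(\theta)\le(1-2\theta/n)^r$. Thus, for $0<\theta<1/2$, formula \eqref{eq:global} localizes with the same constant if and only if $\chi$ is irreducible. Otherwise a proportion $1-\kappa_\chi(\theta)$ of the count comes from a negligible set of windows. For $r=1$ one has $\kappa_\chi(\theta)=1-2\theta/n$. For $3\times3$ matrices with all eigenvalues in $\CO$, nilpotent ones for instance, $\kappa_\chi(\theta)=(1-\theta/2)(1-5\theta/6)$.
\end{remark}

\begin{remark}
The boundary exponent $\theta=1/2$ is not treated, and we give no rate for the $o(1)$.
\end{remark}

Other recent refinements of \eqref{eq:global} go in different directions. Sarkar \cite{Sa} obtains a power saving for totally real irreducible cubics. Browning--Gundlach--Sawin \cite{BGS} and Habegger \cite{Ha} prove upper bounds that are uniform in $\chi$. Counting in almost all small windows has been studied for spheres and Heegner points by spectral methods (see Bourgain--Rudnick--Sarnak \cite{BRS} and Humphries--Radziwi\l\l\ \cite{HR}). There the main term is the same at all scales. We know of no earlier determination of the factor $\kappa_\chi(\theta)$.

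The proof has four steps.
\begin{enumerate}
\item Following \cite{LSZ}, we attach to an integral matrix a point $z\in\bH$ recording the heights of its invariant subspaces (Section \ref{sec:haar}). Inequality \eqref{eq:polytope} says that the rational flags of the corresponding height are numerous enough to cover their flag variety at scale $T^{-\theta}$. Matrices violating it miss almost all windows (Section \ref{sec:main}).
\item For $z\in\CP(\theta)$, we need a translate of a union of centralizer orbits to equi-distribute at scale $T^{-\theta}$. We reach this translate along a piecewise linear path of diagonal matrices, with a parabolic subgroup $P$ attached to each piece (Section \ref{sec:polytope}).
\item On each piece we average the measure over the unipotent radical of $P$. The inequalities \eqref{eq:polytope} then give a semistability condition, under which maximal entropy and equi-distribution pass to finer and finer scales (Section \ref{sec:entropy}).
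\item At a corner of the path, the two averages agree down to the required scale. The reason is that a lattice of nilpotent endomorphisms is dense enough (Section \ref{sec:equi}).
\end{enumerate}

Several tools come from elsewhere. The approximation of translated tori by the centralizer of a regular nilpotent appears in \cite{Sa}. Deducing equi-distribution from large dimension and a spectral gap follows Venkatesh \cite{Ve} and Lindenstrauss--Mohammadi--Wang \cite{LMW}. Proposition \ref{prop:monotone} is an entropy version of the subcritical slicing estimates of B\'enard--He \cite{BH} and Lin \cite{Li}. It uses averaging over scales as in \cite{HS} and critical subspaces as in \cite{BCCT}. Proposition \ref{prop:propagate} is related to the co-expansion argument of \cite{DD}. Lemma \ref{lem:KM} combines quantitative non-divergence with submodularity, as in \cite{BS}.

\section{Polytopes and paths}\label{sec:polytope}

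Fix an ordering of the factors of $\chi$. Denote by $G=\SL_n(F_\infty)$ and by $\fg$ its real Lie algebra. Let $B\subset G$ be the block upper triangular subgroup with blocks of sizes $n_0,\dots,n_r$. A \emph{standard} parabolic $P=M_PN_P$ is obtained from $B$ by merging consecutive blocks. We allow $P=G$. Write $\fm_P,\fn_P$ for the Lie algebras of $M_P,N_P$, and $\Sigma_P$ for the set of positions $(i,j)$ of the entries of $\fn_P$.

We regard $b\in\R^n$ as a diagonal matrix, the same at all places, and put $T^b=\exp(b\log T)$. Let $b_P$ be obtained from $b$ by averaging over each block of $P$. Put $\rho=(\frac{n-1}2,\frac{n-3}2,\dots,\frac{1-n}2)$. We embed $\bH$ in $\R^n$ by repeating $z_j$ exactly $n_j$ times. For a set $S$ of positions, put $b(S)=\sum_{(i,j)\in S}(b_i-b_j)$. For a real subspace $I\subset\fg$ stable under $\ad b$, let $b(I)$ be the trace of $\ad b$ on $I$. The inequalities \eqref{eq:polytope} for partitions into consecutive intervals then read
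\begin{equation}\label{eq:polytope2}
(z+\rho)(\Sigma_Q)\ge\theta|\Sigma_Q|\qquad(Q\text{ standard}),
\end{equation}
and the others are obtained by changing the ordering.

\begin{prop}\label{prop:volume}
Let $0\le\theta\le1/2$. Then $(1-\theta)^r\le\kappa_\chi(\theta)\le(1-2\theta/n)^r$, with equality on the right if $r\le1$. If $r=2$, then
\[\kappa_\chi(\theta)=\Bigl(1-\frac{2\theta}n\Bigr)^2-\frac{2\theta^2}{n^2}\prod_{j=0}^2\frac{n_j}{n-n_j}.\]
\end{prop}
\begin{proof}
The inequalities with $p=2$ define $(1-2\theta/n)\CP(0)$. Since $\rho(\Sigma_Q)\ge|\Sigma_Q|$, \eqref{eq:polytope2} gives $(1-\theta)\CP(0)\subset\CP(\theta)$.

Let $r=2$. In the coordinates $n_0z_0,n_1z_1$, the hexagon $\CP(0)$ has area $nn_0n_1n_2$. Each ordering $(a,b,c)$ of the degrees gives a vertex of $(1-2\theta/n)\CP(0)$, at which the corresponding inequality with $p=3$ fails by $\theta abc/n$. This inequality removes a triangle of area $(\theta abc/n)^2/(2(a+b)(b+c))$. An edge of length $(1-2\theta/n)ab$ loses $\theta abc/(n(a+b))$ at each end, so the six triangles are disjoint. Summing their areas gives the formula.
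\end{proof}

The next lemma explains why only parabolic subgroups occur in \eqref{eq:polytope}.

\begin{lem}\label{lem:ideal}
Let $P$ be standard, let $c\in\R^n$ be constant on its blocks, and let $\theta>0$. Among the real subspaces $I\subset\fn_P$ stable under $N_P$ and $\ad c$, the minimum of $c(I)-\theta\dim I$ is attained at $\fn_Q$ for some standard $Q\supset P$.
\end{lem}
\begin{proof}
The function is modular and takes finitely many values, so its minimizers are closed under sums. The largest one is therefore stable under the block diagonal subgroup of $\GL_n(F_\infty)$. At each place it is a sum of rectangular blocks, and we may use the same blocks at all places.

Let $m_i$ be the block sizes and $c_i$ the values of $c$. Let $E$ be the set of pairs $i<j$ whose block is not in $I$, and view pairs as intervals. Then $E$ is closed under passing to subintervals. Among such sets, it maximizes $\sum_{ij\in E}m_im_j(c_i-c_j-\theta)$. We must show that the set
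\[\Delta=\{i<j<k:\ ij\in E,\ jk\in E,\ ik\notin E\}\]
is empty.

For $ik\notin E$, the number $\sum_{j:\,ijk\in\Delta}m_j$ decreases as the interval $ik$ grows. So each set on which it exceeds a given level can be added to $E$. For $ij\in E$, the number $\sum_{k:\,ijk\in\Delta}m_k$ increases as $ij$ grows within $E$. So each set on which it exceeds a given level can be removed from $E$. The same holds for $jk$. Write $\sum'$ for the sum over $\Delta$ with weights $m_im_jm_k$. By maximality,
\[{\sum}'(c_i-c_k-\theta)\le0,\qquad{\sum}'(c_i-c_j-\theta)\ge0,\qquad{\sum}'(c_j-c_k-\theta)\ge0 .\]
Subtracting the last two from the first gives $\sum'\theta\le0$. Hence $\Delta=\emptyset$.
\end{proof}

For the rest of this section, fix $0<\theta<1/2$ and $z\in\CP(\theta)$ with $z_0<\dots<z_r$. Put
\[\Phi_\tau(S)=(z+\tau\rho)(S)-\tfrac\tau2|S|.\]
Call a standard parabolic $P$ \emph{$\tau$-optimal} if it minimizes $\Phi_\tau(\Sigma_P)$.

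\begin{prop}\label{prop:path}
There are numbers $1=\tau_0>\dots>\tau_s=0$ and standard parabolics $G=P_0\supset P_1\supset\dots\supset P_s=B$ such that, for $1\le i\le s$, $P_i$ is $\tau$-optimal for all $\tau\in[\tau_i,\tau_{i-1}]$. Define
\[\alpha_0=\rho,\qquad\alpha_{i+1}=\alpha_i+(z_{P_{i+1}}-z_{P_i})/\tau_i .\]
Then $\alpha_i-\rho$ is constant on the blocks of $P_i$, and
\begin{equation}\label{eq:velocity}
\alpha_i(\Sigma_Q)\ge\theta|\Sigma_Q|\qquad\text{for all standard }Q\supset P_i .
\end{equation}
\end{prop}
\begin{proof}
Let $Q$ be $\tau$-optimal and $Q'$ be $\tau'$-optimal, with $0<\tau'<\tau$, and put $S=\Sigma_Q\setminus\Sigma_{Q'}$. Lemma \ref{lem:ideal} for $B$ allows us to compare them with $\Sigma_Q\cap\Sigma_{Q'}$ and $\Sigma_Q\cup\Sigma_{Q'}$. This gives $\Phi_\tau(S)\le0\le\Phi_{\tau'}(S)$. But $\Phi_\tau(S)-\Phi_{\tau'}(S)\ge(\tau-\tau')|S|/2$, so $S=\emptyset$ and $Q'\subset Q$. Since $\Phi_\tau$ is affine in $\tau$, and $B$ is the only $0$-optimal parabolic, the first assertion follows.

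The vector $\alpha_i-\rho$ is constant on the blocks of $P_i$ by construction. For $i=1$, \eqref{eq:velocity} is \eqref{eq:polytope2}. Assume it for some $i\ge1$. Write $(\alpha_{i+1})_{P_{i+1}}=c+c'$ with
\[c=(\alpha_i)_{P_i},\qquad c'=(\rho+z/\tau_i)_{P_{i+1}}-(\rho+z/\tau_i)_{P_i}.\]
For $Q\supset P_{i+1}$, put $S_1=\Sigma_Q\setminus\Sigma_{P_i}$ and $S_2=\Sigma_Q\cap\Sigma_{P_i}$. Then $c(S_1)=0$, and $c(S_2)\ge\theta|S_2|$ by Lemma \ref{lem:ideal}. Comparing the $\tau_i$-optimal $P_i$ with $Q\cap P_i$ gives $c'(S_1)\ge|S_1|/2$. For maximal $Q$, this shows that all partial sums of $c'$ are nonnegative. The coefficients of the linear form $b\mapsto b(S_2)$ are nonincreasing, so $c'(S_2)\ge0$ by partial summation. Adding the four estimates gives \eqref{eq:velocity} for $i+1$.
\end{proof}

Our path is
\begin{equation}\label{eq:path}
a(\tau)=\tau\alpha_i-z_{P_i}\qquad(\tau_i\le\tau\le\tau_{i-1}).
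\end{equation}
It is continuous, with $a(0)=-z$ and $a(1)=\rho$.

Let $e$ be a matrix whose superdiagonal entries are $\pm1$ at each place and whose other entries vanish. Denote by $e_P$ its component in $\fm_P$, and put
\[U_P=\exp(\R e_P)N_P,\qquad\fs_P=\{Z\in\fm_P:[e_P,Z]=0\}\oplus\fn_P .\]
For the real trace form on $\fg$, we have $\fs_P^\perp=[e_P,\fm_P]\oplus\fn_P$.

\begin{lem}\label{lem:degree}
Let $P=P_i$ and $\alpha=\alpha_i$. Every real subspace $I\subset\fs_P^\perp$ stable under $U_P$ and $\ad\alpha$ satisfies $\alpha(I)\ge\theta\dim I$.
\end{lem}
\begin{proof}
Consider the real torus generated by $\rho$ and the vectors constant on the blocks of $P$. It normalizes $U_P$ and $\fs_P$. Replacing $I$ by its limit under a generic one-parameter subgroup, we may assume that $I$ is stable under this torus. Then $I=I_0\oplus I_1$ with $I_0\subset[e_P,\fm_P]$ and $I_1\subset\fn_P$.

Write $\alpha=\alpha_P+\rho'$ with $\rho'=\rho-\rho_P$. The pair $(e_P,2\rho')$ extends to a possibly trivial $\mathfrak{sl}_2$-triple. So, for $j>0$, a power of $\ad e_P$ maps the $\rho'$-weight $-j$ injectively to the weight $j$. On $[e_P,\fm_P]$, a power of $\ad e_P$ maps the weight $1-j$ injectively to the weight $j$. Hence $\rho'(I_1)\ge0$ and $\rho'(I_0)\ge\frac12\dim I_0$. Finally $\alpha_P(I_0)=0$, and $\alpha_P(I_1)\ge\theta\dim I_1$ by \eqref{eq:velocity} and Lemma \ref{lem:ideal}.
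\end{proof}

\section{Haar measures}\label{sec:haar}

We write $g\cdot x=gxg^{-1}$, and start with some standard facts.

\begin{lem}\label{lem:geometry}
Let $\CZ$ be a compact set of cyclic matrices.
\begin{enumerate}
\item The image of $T^{-d_0d}dx$ under $x\mapsto x/T$ converges vaguely on $M_n(F_\infty)$ to a nonzero homogeneous measure carried by the cyclic nilpotent matrices.
\item If $x,x'\in\CZ$ have the same characteristic polynomial, then $x'=g\cdot x$ with $g$ in a compact subset of $\GL_n(F_\infty)$. If they are close, one can take $g\in G$ with $g=1+O(\|x-x'\|)$.
\item Let $R=o(T)$ and fix $s>0$. Uniformly for $x\in X^\circ\cap T\CZ$, we have $\Vol W(x,R)\asymp(R^2/T)^{d_0d}$ and $\Vol W(x,sR)\sim s^{2d_0d}\Vol W(x,R)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Work at one place, where $\chi$ is a product of irreducible factors of degree at most two. Let $O$ be the corresponding conjugacy class of block diagonal matrices, $\fn$ the strictly block upper triangular matrices, and $K$ the orthogonal or unitary group. The measure $f\mapsto\int_K\int_O\int_{\fn}f(k\cdot(x+Z))$ is conjugation invariant by the Iwasawa decomposition, and almost every $x+Z$ is cyclic. So it is a multiple of $dx$. A block of size two runs over a hyperboloid, whose rescaled measure tends to the invariant measure of its asymptotic cone. The limit is thus a multiple of $f\mapsto\int_K\int f(k\cdot Z)$, with $Z$ strictly upper triangular.

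(2) Map a basis $(x^iw)_i$ to a basis $(x'^iw')_i$. If $x$ and $x'$ are close, take $w'=w$ and rescale $g$.

(3) The characteristic polynomial is a submersion at cyclic matrices. So near $\CZ$, the manifolds $T^{-1}X^\circ$ and their measures converge smoothly.
\end{proof}

Identify $Y=G/\SL_n(\CO)$ with the set of lattices $g\CO^n$. Normalize $dg$ so that the induced measure $\mu_Y$ on $Y$ has mass one. For $x\in X^\circ$, the measures $dg$ and $dx$ define a measure $dh$ on each fibre of $g\mapsto g\cdot x$. The sum of these measures over the fibres above $X(\CO)$ descends, under $g\mapsto g^{-1}\CO^n$, to a Radon measure $\nu_x$ on $Y$. It is carried by the $x$-stable lattices, and is given by one fixed Haar measure on each orbit of the centralizer of $x$. We have $\nu_{g\cdot x}=g\nu_x$ and, by unfolding,
\begin{equation}\label{eq:unfold}
\Bigl(\sum_{A\in\End L\cap X^\circ}f(A)\Bigr)d\mu_Y(L)=\int_{X^\circ}f(x)\,\nu_x\,dx .
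\end{equation}

We use the following base point $\gamma$. Put the companion matrices of $\chi_0,\dots,\chi_r$ on the diagonal, with coefficients in their last rows, and make the whole superdiagonal equal to $1$. Then conjugate by $\mathrm{diag}(\pm1,1,\dots,1)$, with a fixed choice of signs at the real places. Thus $\gamma$ is a matrix $e$ as in Section \ref{sec:polytope} plus a lower triangular matrix, and $T^\rho\cdot\gamma=Te+O(1)$.

The matrix $\gamma$ moves the first nonzero coordinate of a vector up by one position. So a $k$-dimensional $\gamma$-stable subspace projects isomorphically onto the first $k$ coordinates. Hence, for a divisor $q$ of $\chi$ of degree $k$,
\begin{equation}\label{eq:growth}
T^{\rho}\text{ multiplies volumes on }\ker q(\gamma)\text{ by a factor }\asymp T^{d_0(\rho_1+\dots+\rho_k)}=T^{d_0k(n-k)/2}.
\end{equation}

We now define parabolic versions of $\nu_\gamma$. Let $Y_B$ be the set of $L\in Y$ for which the flag fixed by $B$ is rational. It is a disjoint union of finitely many $B$-orbits with arithmetic stabilizers, and we give it the corresponding topology. It contains all $\gamma$-stable lattices, since the flag consists of the spaces $\ker(\chi_0\cdots\chi_j)(\gamma)$. A fixed right Haar measure on $B$ induces a measure $dL$ on $Y_B$. Define $\ell(L)\in\bH$ by requiring the $j$-th graded piece of $L$ to have covolume $\covol(\CO)^{n_j}\exp(d_0n_j\ell_j(L))$.

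Let $\fb\subset M_n(F_\infty)$ be the algebra of block upper triangular matrices. For standard $P$, let $X_P$ be the $B$-orbit of $\gamma$ in $\fb/\fn_P$. By Lemma \ref{lem:geometry}(2), applied to each block of $P$, it is open in $X_B\times\fn_B/\fn_P$. We give it the product of an invariant measure on $X_B$ and Lebesgue measure. For $f\in C_c(X_P)$, put
\[\Theta_Pf(L)=\frac1{\covol(\End L\cap\fn_P)}\sum_{A\in(\End L\cap\fb)\bmod\fn_P}f(A).\]
The map $f\,dx\mapsto\Theta_Pf\,dL$ commutes with the action of $B$ on measures. Indeed, the Jacobian of an element of $B$ on $\fn_B$ is the product of its Jacobians on $\fn_P$ and $\fn_B/\fn_P$. The orbit maps $B\to X_P$ are submersions, so we can disintegrate:
\begin{equation}\label{eq:palm}
\Theta_Pf\,dL=\int_{X_P}f(x)\,\nu_{P,x}\,dx,\qquad\nu_{P,q\cdot x}=q\,\nu_{P,x}\quad(q\in B).
\end{equation}
The centralizer of $\gamma$ lies in $B$. By right invariance, $\nu_{G,\gamma}$ is given by the same Haar measure on all of its orbits. We scale $dL$ so that $\nu_{G,\gamma}=\nu_\gamma$.

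Let $P'\subset P$, and let $f=f'\otimes f''$, with $f'$ on $X_{P'}$ and $f''$ a fixed smooth probability density on $\fn_{P'}/\fn_P$, translated and rescaled to radius $R$. The sum over each fibre of $X_P\to X_{P'}$ is a Riemann sum for $f''$ over a coset of
\[\Lambda(L)=(\End L\cap\fn_{P'})\bmod\fn_P .\]
Therefore, for $f'\ge0$ and bounded $\eta$,
\begin{equation}\label{eq:riemann}
\Theta_Pf(L)=(1+O(\eta))\,\Theta_{P'}f'(L)\quad\text{if $\Lambda(L)$ has a basis of vectors of length at most $\eta R$.}
\end{equation}

Fix a compactly supported Lipschitz probability density $\omega$ on $\bH$. For $t\in\bH$, put $\nu_P^t=\omega(\ell-t)\,\nu_{P,\gamma}$.

\begin{lem}\label{lem:mass}
\begin{enumerate}
\item The measure $\nu_P^t$ is supported in $\exp(t)\CK$ for a fixed compact set $\CK\subset Y_B$. Moreover, $\nu_B^t=\exp(t)\nu_B^0$.
\item The mass of $\nu_P^t$ is bounded if $t_j\le t_{j+1}+O(1)$ for all $j$.
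\item As $\min_j(t_{j+1}-t_j)\to\infty$, this mass tends to the mass $c_0$ of $\nu_B^0$.
\end{enumerate}
\end{lem}
\begin{proof}
For $L$ in the support, the $j$-th graded piece is stable under a fixed matrix with irreducible characteristic polynomial $\chi_j$. So its successive minima are comparable, and Mahler's criterion gives the compact set. The identity in (1) holds because $\exp(t)$ fixes $\gamma$ modulo $\fn_B$.

Take $P'=B$ in \eqref{eq:riemann}, with $f$ a probability density on a small neighbourhood of $\gamma$. By (1), $\Lambda(L)$ has a basis of length $O(1)$ in case (2) and $o(1)$ in case (3). Now integrate \eqref{eq:riemann} against $\omega(\ell-t)$. By \eqref{eq:palm}, the two sides are averages of the masses of $\nu_P^{t'}$ and $\nu_B^{t'}$ over $t'$ close to $t$. Applying this to a larger function $\omega$ gives (2). Shrinking the neighbourhood then gives (3).
\end{proof}

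We also need the other orderings of the factors. We only use orderings that keep equal factors in their original order. The base points of two orderings are conjugate by a lower triangular unipotent matrix $u$, since each is so conjugate to the companion matrix of $\chi$ with the same signs. We use $u$ to identify their measures $\nu_\gamma$. Note that
\begin{equation}\label{eq:reorder}
T^\rho uT^{-\rho}=1+O(T^{-1}).
\end{equation}
Denote by $\CC\subset\bH$ the chamber where $z_i\le z_j$ whenever $i<j$ and $\chi_i=\chi_j$. For $z\in\CC$ with distinct coordinates, let $\nu[z]$ be the measure $\nu_G^{z\log T}$ formed with the ordering in which $z$ is increasing. The chamber, and the essence of the following lemma, are in \cite[Sections 2 and 3]{LSZ}.

\begin{lem}\label{lem:marks}
\begin{enumerate}
\item Let $L$ be $\gamma$-stable and $\chi_J=\prod_{j\in J}\chi_j$. Then
\[\covol(L\cap\ker\chi_J(\gamma))\ll\exp\Bigl(d_0\sum_{j\in J}n_j\ell_j(L)\Bigr).\]
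\item Let $\CQ\subset\bH$ be a bounded set whose boundary lies in finitely many hyperplanes. Up to a measure of total variation $o((\log T)^r)$, the restriction of $\nu_\gamma$ to $\{\ell\in\CQ\log T\}$ equals $(\log T)^r\int_{\CQ\cap\CC}\nu[z]\,dz$.
\item The constant $c_0$ does not depend on the ordering. It depends on the signs only through the orbit $G\cdot\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
A fixed multiple of each primary projection of $\gamma$ lies in $\CO[\gamma]$. So the sum of the primary parts of $L$ has bounded index in $L$. Suppose $\chi_j$ is the $k$-th copy of the irreducible polynomial $q$. Then $\exp(d_0n_j\ell_j(L))$ is comparable to the covolume of the layer
\[(L\cap\ker q(\gamma)^k)/(L\cap\ker q(\gamma)^{k-1}).\]
In particular, $\ell$ is independent of the ordering up to $O(1)$. The map $q(\gamma)$ embeds the $(k+1)$-th layer in the $k$-th, with a fixed Jacobian. Hence $\ell(L)$ lies within $O(1)$ of $\CC$, and (1) follows.

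Apply Lemma \ref{lem:mass}(2) to a suitable ordering. It shows that $\ell_*\nu_\gamma$ gives bounded mass to every unit ball. The two measures in (2) have bounded densities with respect to $\nu_\gamma$, and these agree unless $\ell$ is within $O(1)$ of finitely many hyperplanes. This proves (2).

By (2) and Lemma \ref{lem:mass}(3), the constant $c_0$ of an ordering is the large scale density of $\ell_*\nu_\gamma$ on the corresponding cone in $\CC$. This density does not change if $\gamma$ is replaced by a $G$-conjugate. The centralizer of $\gamma$ contains the elements of $G$ acting by scalars on the primary parts. So $\ell_*\nu_\gamma$ is invariant under translation by vectors that are constant on equal factors. A large generic translation of this kind moves any bounded part of $\CC$ into a single cone. This proves (3).
\end{proof}

\section{Entropy along a diagonal flow}\label{sec:entropy}

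In this section and the next, $T\to\infty$ along an arbitrary sequence, and limits are taken along a non-principal ultrafilter. A conclusion valid for all such choices holds in the usual sense. Measures and convex bodies may depend on $T$.

For probability measures on $Y$, write $\mu\approx\mu'$ if the total variation $\|\mu-\mu'\|$ tends to zero. Write $\mu\approx_\sigma\mu'$ if they have a coupling $(y,y')$ in which, with probability $1-o(1)$, one has $y'=gy$ with $g=1+O(T^{-\sigma})$. In that case $\mu(f)-\mu'(f)\to0$ for bounded $f$ whose Lipschitz constant along $G$ is $o(T^\sigma)$.

Let $\mu$ be a probability measure supported on lattices $g\CO^n$ with $\|g\|\le T^{O(1)}$. Let $\tilde\mu$ be its lift to $G$. For a small symmetric convex body $\Omega\subset\fg$, put
\[\mu[\Omega](g\CO^n)=\tilde\mu(\exp(\Omega)g),\qquad\CD(\mu,\Omega)=\lim\frac1{\log T}\int\log\frac{\mu[\Omega]}{\Vol\Omega}\,d\mu .\]
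This measures how far the entropy of $\mu$ at resolution $\Omega$ is from maximal. Clearly $\CD(g\mu,\Ad(g)\Omega)=\CD(\mu,\Omega)$. Denote by $\Omega_\sigma$ the Euclidean ball of radius $T^{-\sigma}$ in $\fg$.

\begin{lem}\label{lem:entropy}
Let $\sigma>0$, and let $\Omega,\Omega'$ lie between $\Omega_{5\sigma/4}$ and $\Omega_{3\sigma/4}$, up to bounded dilations.
\begin{enumerate}
\item If $\Omega\subset\Omega'$, then $0\le\CD(\mu,\Omega')\le\CD(\mu,\Omega)\le\CD(\mu,\Omega')+\lim\log_T(\Vol\Omega'/\Vol\Omega)$.
\item $\CD(\mu,\Omega)+\CD(\mu,\Omega')\le\CD(\mu,\Omega\cap\Omega')+\CD(\mu,\Omega+\Omega')$.
\item Let $\mu'$ satisfy the same support condition. If $\mu\approx_{\sigma'}\mu'$ and $\Omega_{\sigma'}\subset\Omega$, then $\CD(\mu,\Omega)=\CD(\mu',\Omega)$.
\item If $\CD(\mu,\Omega_\sigma)=0$, then $\mu\approx_\sigma\phi\,\mu_Y$ for a probability density $\phi\le T^{o(1)}$.
\end{enumerate}
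\end{lem}
\begin{proof}
The Campbell--Hausdorff formula gives $\exp\Omega\exp\Omega'\subset\exp2(\Omega+\Omega')$. We claim that, for $\Omega\subset\Omega'$ and any probability measure $\mu'$,
\begin{equation}\label{eq:doubling}
\int\frac{\mu'[\Omega']}{\mu[\Omega]}\,d\mu\ll\frac{\Vol\Omega'}{\Vol\Omega}.
\end{equation}
By unfolding, the left side is the $\mu'$-average over $g'$ of the integral of $1/\mu[\Omega]$ on $\exp(\Omega')g'$ against $\tilde\mu$. This set is covered by $O(\Vol\Omega'/\Vol\Omega)$ sets $S$ with $SS^{-1}\subset\exp\Omega$, and each contributes at most $1$. This proves the claim. Now (1) follows from Jensen's inequality, with $\mu'=\mu$ and with $\mu'=\mu_Y$. In particular, bounded dilations do not change $\CD$.

For (2), we have
\[\int\frac{\mu[\Omega]\,\mu[\Omega']}{\mu[4(\Omega\cap\Omega')]\,\mu[6(\Omega+\Omega')]}\,d\mu\le1 .\]
To see this, write the numerator as an integral over $g_1\in\exp(\Omega)g$ and $g_2\in\exp(\Omega')g$. Then $g_2\in\exp(2(\Omega+\Omega'))g_1$, and the second factor of the denominator is at least the mass of this set. For fixed $g_1,g_2$, the set $S$ of possible $g$ has $SS^{-1}\subset\exp4(\Omega\cap\Omega')$. So integrating over $g$, then $g_2$, then $g_1$ gives at most $1$. Now use Jensen's inequality and $\Vol\Omega\Vol\Omega'\asymp\Vol(\Omega\cap\Omega')\Vol(\Omega+\Omega')$.

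The ratio $\mu[\Omega]/\Vol\Omega$ is at most $T^{O(1)}$, and its inverse has bounded $\mu$-integral by \eqref{eq:doubling}. Hence
\begin{equation}\label{eq:smallpart}
\text{a part of $\mu$ of mass $o(1)$ does not contribute to $\CD(\mu,\Omega)$.}
\end{equation}
On the good part of the coupling in (3), we have $\mu'[\Omega](y')\le\mu'[C\Omega](y)$ for a constant $C$. So \eqref{eq:doubling} gives $\CD(\mu',\Omega)\le\CD(\mu,\Omega)$, and (3) follows by symmetry.

In (4), Markov's inequality gives $\mu[4\Omega_\sigma]\le T^{o(1)}\Vol\Omega_\sigma$ outside a set of $\mu$-measure $o(1)$. Discard this set, renormalize, and convolve with the uniform measure on $\exp\Omega_\sigma$.
\end{proof}

\begin{assumption}\label{ass}
We are given a traceless $\alpha\in\R^n$, a number $\theta>0$, a connected unipotent subgroup $U\subset G$, and a nonzero $U$-stable subspace $\fs\subset\fg$. Both $U$ and $\fs$ are normalized by $\exp(\R\alpha)$. We are also given measures $\mu_\tau$ as above, for $\tau$ in an interval $[\tau',\tau'']\subset(0,1]$, with $\mu_{\tau+\eps}=T^{\eps\alpha}\mu_\tau$. They satisfy the following.
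\begin{itemize}
\item[(A1)] For $u\in U$, there is $u_T=u+O(T^{-\tau})$ in $G$ with $u_T\mu_\tau\approx\mu_\tau$, uniformly for bounded $u$.
\item[(A2)] There is a subspace $\fs_T$ within $O(T^{-\tau})$ of $\fs$ such that $\exp(Z)\mu_\tau\approx\mu_\tau$ whenever $Z\in\fs_T$ and $Z\to0$.
\item[(A3)] Every subspace $I\subset\fs^\perp$ stable under $U$ and $\ad\alpha$ satisfies $\alpha(I)\ge\theta\dim I$.
\end{itemize}
\end{assumption}

Denote by $\fg_{\ge w}$ the sum of the eigenspaces of $-\ad\alpha-\theta$ with eigenvalue at least $w$, and by $w_0$ the smallest eigenvalue.

\begin{prop}\label{prop:monotone}
Under Assumption \ref{ass}, the function $\tau\mapsto\CD(\mu_\tau,\Omega_{\theta\tau})$ is nonincreasing.
\end{prop}
\begin{proof}
Fix $\tau$ and a compact interval $J\subset(0,\infty)$, and write $\CD(\cdot)=\CD(\mu_\tau,\cdot)$. For a subspace $K\subset\fg$, put
\[\varphi(K)=\lim_{\delta\to0}\frac1\delta\int_J\Bigl(\CD(\Omega_\sigma)-\CD\bigl(\Omega_\sigma+(K\cap\Omega_{\sigma-\delta})\bigr)\Bigr)d\sigma ,\]
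where the limit is along a second ultrafilter. By Lemma \ref{lem:entropy}, $\varphi$ is bounded, nonnegative and submodular:
\[\varphi(K+K')+\varphi(K\cap K')\le\varphi(K)+\varphi(K').\]
By (A1) and Lemma \ref{lem:entropy}(3), it is $U$-invariant.

We also have $\varphi(\fs)=0$. Indeed, put $\Omega=\Omega_\sigma+(\fs\cap\Omega_{\sigma-\delta})$, and let $\mu'$ be the average of $\exp(Z)\mu_\tau$ over $Z\in\fs_T\cap\Omega_{\sigma-\delta}$. Then $\mu'\approx\mu_\tau$, and $\mu'[\Omega_\sigma]/\Vol\Omega_\sigma\ll\mu_\tau[C\Omega]/\Vol\Omega$ everywhere. By \eqref{eq:smallpart}, $\CD(\Omega_\sigma)=\CD(\mu',\Omega_\sigma)\le\CD(\Omega)$.

\emph{Step 1.} We show that
\[\hat\varphi:=w_0\varphi(\fg)+\int_{w_0}^\infty\varphi(\fg_{\ge w})\,dw\ \ge0 .\]
Put $V_0=0$. Given $V_{i-1}\ne\fg$, let $\lambda_i$ be the infimum of $(\varphi(K)-\varphi(V_{i-1}))/\dim(K/V_{i-1})$ over $K\supsetneq V_{i-1}$. By submodularity, the sum of two almost minimizing subspaces is almost minimizing. So in the largest dimension in which the infimum is approached, it is attained by a unique subspace $V_i$. The $V_i$ are $U$-stable, $V_1\supset\fs$, and $0=\lambda_1\le\lambda_2\le\cdots$. For any $K$, submodularity gives
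\[\varphi(K\cap V_i)-\varphi(K\cap V_{i-1})\ge\varphi((K\cap V_i)+V_{i-1})-\varphi(V_{i-1})\ge\lambda_i\dim\frac{K\cap V_i}{K\cap V_{i-1}} .\]
Summing over $i$,
\[\varphi(K)\ge\sum_{i\ge1}(\lambda_{i+1}-\lambda_i)\dim\frac{K+V_i}{V_i},\]
with equality for $K=\fg$. It is therefore enough to treat the function $K\mapsto\dim((K+V)/V)$, where $V\supset\fs$ is $U$-stable. Replace $V$ by $\lim_{s\to\infty}\Ad(\exp s\alpha)V$. This preserves these properties and the numbers $\dim(V\cap\fg_{\ge w})$. Now $V$ is $\ad\alpha$-stable, and the quantity in question is $\alpha(V^\perp)-\theta\dim V^\perp$. It is nonnegative by (A3).

\emph{Step 2.} Let $\eps>0$ be small, and put $\Pi=\Ad(T^{-\eps\alpha})\Omega_{\sigma+\eps\theta}$. Then $\CD(\Pi)=\CD(\mu_{\tau+\eps},\Omega_{\sigma+\eps\theta})$. The ellipsoid $\Pi$ has radius $T^{-\sigma+\eps w}$ along the eigenspace with eigenvalue $w$. The bodies $\Pi_s=\Pi\cap\Omega_{\sigma-s}$ increase from the ball $\Omega_{\sigma-\eps w_0}$, at $s=\eps w_0$, to $\Pi$. Apply Lemma \ref{lem:entropy}(2) to $\Pi_{s+\delta}$ and $\Omega_{\sigma-s}$, and then use part (1). We get
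\[\CD(\Pi_{s+\delta})-\CD(\Pi_s)\le\CD\bigl(\Omega_{\sigma-s}+(\fg_{\ge(s+\delta)/\eps}\cap\Omega_{\sigma-s-\delta})\bigr)-\CD(\Omega_{\sigma-s}).\]
Integrate over $\sigma\in J$. The right side is $O(\delta)$, so shifting $J$ by $s$ costs $O(\delta\eps)$. Sum over the $O(\eps/\delta)$ steps and let $\delta\to0$. Also note that
\[\int_J\bigl(\CD(\Omega_{\sigma-\eps w_0})-\CD(\Omega_\sigma)\bigr)d\sigma=-\eps w_0\varphi(\fg)+O(\eps^2).\]
We obtain
\[\int_J\bigl(\CD(\mu_{\tau+\eps},\Omega_{\sigma+\eps\theta})-\CD(\mu_\tau,\Omega_\sigma)\bigr)d\sigma\le-\eps\hat\varphi+O(\eps^2).\]
By Step 1, the Lipschitz function $\tau\mapsto\int_0^\eta\CD(\mu_\tau,\Omega_{\theta\tau+\sigma})\,d\sigma$ is nonincreasing for every $\eta>0$. Divide by $\eta$ and let $\eta\to0$.
\end{proof}

\begin{prop}\label{prop:propagate}
Under Assumption \ref{ass}, suppose that $\CD(\mu_\tau,\Omega_{\theta\tau})=0$ for all $\tau$. Let $\theta'<\theta$ and $0<\sigma_0\le\theta'\tau'$. If $\mu_{\tau'}\approx_{\sigma_0}\mu_Y$, then $\mu_{\tau''}\approx_{\sigma_0+\theta'(\tau''-\tau')}\mu_Y$.
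\end{prop}
\begin{proof}
Suppose that $\mu_\tau\approx_\sigma\mu_Y$ with $\sigma_0\le\sigma\le\theta'\tau$. It suffices to deduce that $\mu_{\tau+\eps}\approx_{\sigma+\eps\theta'}\mu_Y$ for all $\eps$ below a bound independent of $\tau$ and $\sigma$. We identify measures near $0$ in $\fg$ with measures on $G$ by $\exp$, and write $\star$ for Euclidean convolution. A \emph{bump} is a rescaling of a fixed smooth even probability density on a unit ball.

Let $\psi$ be the image under $\Ad(T^{-\eps\alpha})$ of a bump on $\Omega_{\sigma+\eps\theta'}$. We have to show that $\psi*\mu_\tau\approx\mu_Y$. Put $\eta=\eps(\theta-\theta')$. Along $\fg_{\ge0}$, $\psi$ has radius at least $T^{-\sigma+\eta}$. Let $\psi'$ and $\psi''$ be bumps on $\Omega_{\sigma-\eta/2}$ and $\fs\cap\Omega_{\sigma-\eta}$ respectively. For $u$ uniformly distributed in a fixed ball of $U$, put
\[\psi_u=(\Ad(u)\psi)\star\psi'',\qquad k_u=\psi_u-\psi_u\star\psi' .\]
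These kernels are supported in $\Omega_{\sigma-O(\eps)}$ and are smooth at scale $T^{-\sigma-O(\eps)}$. By the Campbell--Hausdorff formula, a convolution of $N$ such kernels on $G$ differs from the Euclidean one by $O_N(T^{-\sigma+O(\eps)})$ in $L^1$. By (A1) and (A2),
\[\|\psi*\mu_\tau-\mu_Y\|=\|\psi_u*\mu_\tau-\mu_Y\|+o(1).\]
Also $\psi'*\mu_\tau\approx\mu_Y$. Lemma \ref{lem:entropy}(4) gives $\mu_\tau\approx_{\theta\tau}\phi\mu_Y$ with $\phi\le T^{o(1)}$, and $\theta\tau>\sigma+O(\eps)$. Hence
\begin{equation}\label{eq:L2}
\|\psi*\mu_\tau-\mu_Y\|\le\bigl(\mathbb{E}_u\|k_u*\phi\|_{L^2(Y)}^2\bigr)^{1/2}+o(1).
\end{equation}

Consider $k=\mathbb{E}_u\,k_u\star k_u$, with Fourier transform $\hat k=\mathbb{E}_u|\hat k_u|^2$. The $U$-translates of $\fg_{\ge0}+\fs$ span $\fg$, since otherwise the orthogonal complement of their span would violate (A3). So for a linear form $\xi\ne0$, the polynomial map
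\[u\mapsto(\xi\circ\Ad u)|_{\fg_{\ge0}+\fs}\]
is nonzero. By compactness and the Remez inequality, its norm is at least $T^{-\eta/8}|\xi|$ outside a set of $u$ of measure $O(T^{-c})$, for some $c>0$. For these $u$, and for $|\xi|\ge T^{\sigma-3\eta/4}$, we get $\hat\psi_u(\xi)\ll T^{-\eta/8}$. For the remaining $\xi$, we have $1-\hat\psi'(\xi)\ll T^{-\eta/4}$. Thus $\|\hat k\|_\infty\ll T^{-c}$ after decreasing $c$.

Let $\mathsf K$ be the positive operator on $L^2(Y)$ with $\langle\mathsf Kf,f\rangle=\mathbb{E}_u\|k_u*f\|_2^2$. The norm of $\mathsf K^N$ is at most the $L^1$-norm of its kernel. By Cauchy--Schwarz and Plancherel,
\[\|\mathsf K\|^N\le\|k^{\star N}\|_1+O_N(T^{-\sigma+O(\eps)})\ll_N T^{O(\eps)-c(N-1)}+T^{-\sigma+O(\eps)} .\]
Taking $N$ large, we see that $\|\mathsf K\|$ is bounded by a negative power of $T$. So \eqref{eq:L2} tends to zero.
\end{proof}

The starting point for Proposition \ref{prop:propagate} comes from mixing.

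\begin{lem}\label{lem:mixing}
Suppose that $\CD(\mu,\Omega_{\sigma_1})=0$ with $0<\sigma_1\le\tau$. Let $Z\in\fg$ be nilpotent and nonzero at every place. Suppose that there is $Z_T=Z+O(T^{-\tau})$ with $\exp(sZ_T)\mu\approx\mu$ uniformly for $|s|\le T^{\tau/2}$. Then $\mu\approx_\sigma\mu_Y$ for all small $\sigma>0$.
\end{lem}
\begin{proof}
Let $f$ be the convolution of a function of mean zero, bounded by $2$, with a bump on $\Omega_\sigma$. We need $\mu(f)=o(1)$ uniformly in $f$. Put $S=T^{\sigma_1/10n}$ and $\bar f=S^{-1}\int_0^Sf(\exp(sZ)\,\cdot\,)\,ds$. For $0\le s\le S$, Duhamel's formula gives $\exp(sZ_T)\exp(-sZ)=1+O(S^{3n}T^{-\tau})$. The function $\bar f$ has Lipschitz constant $O(T^\sigma S^{2n})$. So, with $\phi$ as in Lemma \ref{lem:entropy}(4),
\[\mu(f)=\mu(\bar f)+o(1)=\int\bar f\phi\,d\mu_Y+o(1).\]
Each simple factor of $G$ has a spectral gap on $L^2_0(Y)$, by property (T) if $n\ge3$ and by \cite{GJ} if $n=2$. Hence matrix coefficients of smooth vectors are bounded by $\|g\|^{-c}$ times Sobolev norms \cite[Section 2.4]{KM96}. This gives $\|\bar f\|_2\ll T^{O(\sigma)}S^{-c'}$ for some $c'>0$, which suffices.
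\end{proof}

\section{An equi-distribution property}\label{sec:equi}

Assume $c_0>0$. Fix $0<\theta<1/2$, an ordering, and $z\in\CP(\theta)$ with $z_0<\dots<z_r$. Denote by $\bar\nu_P$ the image of $\nu_P^{z\log T}$ in $Y$, normalized to have mass one. This section proves the following.

\begin{thm}\label{thm:equi}
For every $0<\sigma<\theta$, we have $T^\rho\bar\nu_G\approx_\sigma\mu_Y$.
\end{thm}

We first record a form of quantitative non-divergence.

\begin{lem}\label{lem:KM}
Let $S$ be the group of real points of a connected algebraic subgroup of $\GL_N$. Let $\CU\subset S$ be a small ball around $1$, and let $\beta_1,\dots,\beta_q\in S$. There are $C,c>0$ with the following property. Let $\Lambda\subset\R^N$ be a lattice with $\beta_i\Lambda\subset\Lambda$, and let $g\in\GL_N(\R)$. Suppose that $\covol g(\Lambda\cap V)\ge1$ for every $\Lambda$-rational subspace $V$ stable under all $\beta_i$. Then the proportion of $s\in\CU$ for which $gs\Lambda$ has a nonzero vector shorter than $\eta$ is at most $C\eta^c$.
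\end{lem}
\begin{proof}
The functions $s\mapsto(\covol gs(\Lambda\cap V))^2$ lie in a fixed finite-dimensional space of analytic functions. So they are uniformly good in the sense of \cite[Proposition 3.4]{KM98}. In particular, the average $p(V)$ of $\log\covol gs(\Lambda\cap V)$ over $\CU$ is within $O(1)$ of the supremum. By \cite[Theorem 5.2]{KM98}, the conclusion holds as soon as $p(V)\ge-O(1)$ for all rational $V$.

The function $p$ is submodular. Since $\CU$ is Zariski dense in $S$, there is $C_0>0$ with $p(\beta_iV)\le p(V)+C_0$. Let $V$ minimize $p(V)+C_0\dim V(N-\dim V)$. If $\beta_iV\ne V$, the values at $V\cap\beta_iV$ and $V+\beta_iV$ would have sum at most twice the minimum, minus $C_0$. So $V$ is stable under all $\beta_i$, and the minimum is at least $-O(1)$.
\end{proof}

Next we treat the corners of the path.

\begin{prop}\label{prop:corner}
Let $P'\subset P$ be standard, with $P'$ $\tau$-optimal and $\tau>0$. Let $a\in\R^n$ be traceless, with $a-\tau\rho$ constant on the blocks of $P$. Then $T^a\bar\nu_P\approx_\sigma T^a\bar\nu_{P'}$ for all $0<\sigma<\tau/2$.
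\end{prop}
\begin{proof}
Put $b=z+\tau\rho$ and $c=b_{P'}$. Let $L$ be distributed according to $\bar\nu_{P'}$.

\emph{Step 1.} We claim that the graded pieces of $T^{\tau\rho-c}L$ for the blocks of $P'$ form tight families of lattices. Their covolumes are $\asymp1$. Fix a block, let $\gamma'$ be the corresponding block of $\gamma$, and number the coordinates from the start of this block. By Lemma \ref{lem:mass}(1), a $k$-dimensional $F$-subspace of the graded piece of $L$ has covolume $\gg T^{d_0y}$, where $y$ is the sum of the first $k$ entries of $z$. Suppose the subspace is $\gamma'$-stable. By \eqref{eq:growth} for $\gamma'$, its covolume after applying $T^{\tau\rho-c}$ is
\[\gg T^{d_0\sum_{i\le k}(b_i-c_i)} .\]
The exponent is nonnegative when $k$ ends a block of $B$, because splitting the block of $P'$ there does not decrease $\Phi_\tau$. It is concave in $k$ between such values, so it is always nonnegative.

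Apply Lemma \ref{lem:KM} with $S=F_\infty[\gamma']^\times$, with $g$ a fixed multiple of $T^{\tau\rho-c}$, and with $\beta_i\in\CO[\gamma']$ generating $F[\gamma']$ over $\Q$. Up to bounded scalars, elements of $\CU$ lie in $B$ and fix $\gamma$ modulo $\fn_{P'}$. So they preserve $\nu_{P',\gamma}$, and they change $\ell$ by $O(1)$. Averaging over $\CU$ and using Lemma \ref{lem:mass}(2), we find that a vector shorter than $\eta$ occurs with probability tending to $0$ with $\eta$. The claim follows from Mahler's criterion.

\emph{Step 2.} By Step 1, outside an $N_{P'}$-invariant set of arbitrarily small probability,
\[T^{\tau\rho}L=k\,T^cu\,L_0 .\]
Here $k$ lies in a compact subset of $M_{P'}$, $L_0$ lies in a finite set, and $u\in N_{P'}$. Since $\bar\nu_{P'}$ is $N_{P'}$-invariant, $u$ is uniformly distributed modulo the stabilizer of $L_0$. This stabilizer is a cocompact, Zariski dense subgroup of $N_{P'}$.

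Consider the dual of the lattice $\Lambda(L_0)\subset\fn_{P'}/\fn_P$, and a rational $N_{P'}$-stable subspace $V$ of the dual space. The limit of $\exp(sc)V$ as $s\to\infty$ is the annihilator of $I/\fn_P$, for some $I\subset\fn_{P'}$ stable under $N_{P'}$ and $\ad c$. The leading weight component of the primitive integral Pl\"ucker vector of $V$ is a nonzero point of a fixed lattice. So, after applying $T^c$, the covolume of $V$ is
\[\gg T^{c(I)-c(\fn_{P'})}\ge T^{-\tau\dim V/2} .\]
The last inequality holds by Lemma \ref{lem:ideal} and the optimality of $P'$.

Apply Lemma \ref{lem:KM} to finitely many balls covering a fundamental domain, with the $\beta_i$ generating the stabilizer. With probability $1-o(1)$, the dual of $\Lambda(T^{\tau\rho}L)$ has no nonzero vector shorter than $T^{-\tau/2}/\log T$. The element $T^{a-\tau\rho}$ acts trivially on $\fb/\fn_P$. By Mahler's transference theorem, with probability $1-o(1)$,
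\begin{equation}\label{eq:dense}
\Lambda(T^aL)\text{ has a basis of vectors of length }O(T^{\tau/2}\log T).
\end{equation}

\emph{Step 3.} Modulo $\fn_P$, the matrix $x=T^a\cdot\gamma$ is $T^\tau e_P+O(1)$. Choose a probability density $f=f'\otimes f''$ as in \eqref{eq:riemann}, supported within $O(T^{\tau-\sigma})$ of $x$, with $f''$ of radius $T^{\tau-\sigma}$. By Lemma \ref{lem:geometry}(2), each point of its support is $q\cdot x$ with $q\in M_P$ and $q=1+O(T^{-\sigma})$. This $q$ lies in $B$, as it matches the invariant flags. Put $\omega_T(L)=\omega(\ell(T^{-a}L)-z\log T)$. By \eqref{eq:palm} and Lemma \ref{lem:mass}, the measures $\omega_T\Theta_Pf\,dL$ and $\omega_T\Theta_{P'}f'\,dL$ both have mass $c_0+o(1)$. After normalization,
\[T^a\bar\nu_P\approx_\sigma\omega_T\Theta_Pf\,dL,\qquad T^a\bar\nu_{P'}\approx_\sigma\omega_T\Theta_{P'}f'\,dL .\]
Property \eqref{eq:dense} is unaffected by the displacements $q$, and $\tau-\sigma>\tau/2$. So \eqref{eq:riemann} gives $\Theta_Pf=(1+o(1))\Theta_{P'}f'$ outside a set of mass $o(1)$ for $\omega_T\Theta_{P'}f'\,dL$. As the total masses agree asymptotically, the two measures differ by $o(1)$ in total variation.
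\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
On the $i$-th piece of the path \eqref{eq:path}, put $P=P_i$ and $\mu_\tau=T^{a(\tau)}\bar\nu_P$. We check Assumption \ref{ass} for $\alpha=\alpha_i$, $U=U_P$ and $\fs=\fs_P$. Condition (A3) is Lemma \ref{lem:degree}.

Let $x_P$ be the block diagonal part of $T^{a(\tau)}\cdot\gamma$ for $P$. The traceless part $Z_T$ of $T^{-\tau}x_P$ equals $e_P+O(T^{-\tau})$. Let $\fs_T$ be the sum of $\fn_P$ and the centralizer of $Z_T$ in $\fm_P$. This centralizer consists of polynomials in the blocks of $Z_T$, so $\fs_T$ is within $O(T^{-\tau})$ of $\fs_P$. For $Z\in\fs_T$, the element $\exp Z$ lies in $B$ and preserves $\nu_{P,x_P}$. It translates $\ell$ by $O(\|Z\|)$. The translation is zero for $Z\in\fn_P$, and it is $O(|s|T^{-\tau})$ for $Z=sZ_T$, since $x_P$ has bounded eigenvalues. As $\omega$ is Lipschitz, this proves (A1) and (A2). It also gives the invariance needed in Lemma \ref{lem:mixing}, with $Z\in\fn_P$ if $P\ne G$ and $Z=e$ if $P=G$.

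On the piece containing $\tau=0$, Lemma \ref{lem:mass}(1) shows that $\mu_\tau$ is the translate by $T^{\tau\alpha_s}$ of a fixed compactly supported measure. So $\CD(\mu_\tau,\Omega_{\theta\tau})=O(\tau)$ there. This quantity is nonincreasing on each piece, by Proposition \ref{prop:monotone}. It does not jump at the corners, by Proposition \ref{prop:corner} and Lemma \ref{lem:entropy}(3), since $\theta<1/2$. Hence it vanishes on $(0,1]$.

Choose $\theta'<\theta$ and a small $\tau'>0$ with $\theta'(1-\tau')\ge\sigma$. Lemma \ref{lem:mixing} gives $\mu_{\tau'}\approx_{\sigma_0}\mu_Y$ for some $0<\sigma_0\le\theta'\tau'$. Apply Propositions \ref{prop:propagate} and \ref{prop:corner} alternately, ending with the pair $P_1\subset G$ at $\tau=1$. This gives the theorem.
\end{proof}

\section{The proof of the main result}\label{sec:main}

Every $G$-orbit in $X^\circ$ contains $\gamma$ for some choice of signs. On that orbit, define
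\[c_\chi=c_0\Vol(\CP(0)\cap\CC).\]
This is well defined by Lemma \ref{lem:marks}(3). Each $\CP(\theta)$ is symmetric under permutations of equal factors, so
\[c_0\Vol(\CP(\theta)\cap\CC)=\kappa_\chi(\theta)\,c_\chi .\]

Put $x_T=T^\rho\cdot\gamma$. By Lemma \ref{lem:geometry}, there is a compact $\CK\subset G$ such that the sets $\CK\cdot x_T$, for the finitely many choices of signs, cover all but an arbitrarily small proportion of $X_T$. We fix $\CK$ and the signs. We also fix a smooth compactly supported function $\psi\ge0$ on $G$, equal to $1$ near a compact neighbourhood $\CK'$ of $\CK$.

For $x\in\CK'\cdot x_T$, let $\bar\psi(x)$ be the integral of $\psi$ over the fibre $\{g:g\cdot x_T=x\}$. The maps $g\mapsto g\cdot x_T/T$ converge smoothly to the orbit map of $e$. So $\bar\psi\asymp T^{-d_0d}$, and $T^{d_0d}\bar\psi(g\cdot x_T)$ is uniformly Lipschitz in $g$. For integral $A\in\CK'\cdot x_T$ and $\CQ\subset\bH$, put
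\[w_\CQ(A)=\frac1{\bar\psi(A)}\int_{g\cdot x_T=A}\psi(g)\,1_{\CQ\log T}\bigl(\ell(T^{-\rho}g^{-1}\CO^n)\bigr)\,dh .\]
For each $A$, this is a probability measure in $\CQ$.

\begin{prop}\label{prop:count}
Let $f$ be a function on $X^\circ$, supported in $\CK'\cdot x_T$, with $|f|\le1$. The following hold uniformly in $f$.
\begin{enumerate}
\item For $\CQ$ as in Lemma \ref{lem:marks}(2),
\[\sum_{A\in X(\CO)}|f(A)|w_\CQ(A)\ll(\Vol\CQ+o(1))\,T^{d_0d}(\log T)^r .\]
\item Let $0\le\theta<\theta'<1/2$. If $f$ has Lipschitz constant $T^{\theta-1+o(1)}$, then
\[\sum_{A\in X(\CO)}f(A)w_{\CP(\theta')}(A)=\Bigl(\kappa_\chi(\theta')\int f c_\chi\,dx+o(T^{d_0d})\Bigr)(\log T)^r .\]
\end{enumerate}
\end{prop}
\begin{proof}
Define a function on $Y$ by
\[\tilde f(L)=\sum_{g:\,g^{-1}\CO^n=L}\frac{f(g\cdot x_T)\,\psi(g)}{\bar\psi(g\cdot x_T)} .\]
The sum has boundedly many nonzero terms, so $\tilde f\ll T^{d_0d}$. We have $\mu_Y(\tilde f)=\int f\,dx$. By the definition of $\nu_{x_T}=T^\rho\nu_\gamma$,
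\[\sum_Af(A)w_\CQ(A)=\int_{\ell(L)\in\CQ\log T}\tilde f(T^\rho L)\,d\nu_\gamma(L).\]
So (1) follows from Lemmas \ref{lem:mass}(2) and \ref{lem:marks}(2).

In (2), the function $T^{-d_0d}\tilde f$ has Lipschitz constant $T^{\theta+o(1)}$ along $G$. Let $z\in\CP(\theta')\cap\CC$ have distinct coordinates. Theorem \ref{thm:equi}, Lemma \ref{lem:mass}(3) and \eqref{eq:reorder} give
\[(T^\rho\nu[z])(\tilde f)=c_0\int f\,dx+o(T^{d_0d}).\]
If $c_0=0$, this follows from Lemma \ref{lem:mass}(3) alone. Integrate over $z$, using dominated convergence and Lemma \ref{lem:marks}(2).
\end{proof}

\begin{lem}\label{lem:miss}
Let $\theta$ and $R$ be as in Theorem \ref{thm:main}(2), and let $\eps>0$. For all $x\in\CK\cdot x_T$ outside a set of volume $o(T^{d_0d})$, every integral $A\in W(x,R)$ has $w_{\CP(\theta-\eps)}(A)=1$. If $\theta=0$ and $T$ is large, this holds for every integral $A\in\CK'\cdot x_T$.
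\end{lem}
\begin{proof}
Suppose $w_{\CP(\theta-\eps)}(A)<1$. Then $A=g\cdot x_T$ with $g$ bounded, and $z=\ell(T^{-\rho}g^{-1}\CO^n)/\log T$ violates \eqref{eq:polytope}, with $\theta-\eps$ in place of $\theta$, for some $(J_1,\dots,J_p)$. Put
\[V_k(x)=\ker\chi_{J_1\cup\dots\cup J_k}(x),\qquad D=\sum_{k<l}n_{J_k}n_{J_l}.\]
Then $V_\bullet(A)$ is a rational point of a flag variety of dimension $D$. By Lemma \ref{lem:marks}(1) and \eqref{eq:growth}, its anticanonical height satisfies
\[\prod_{k=1}^{p-1}\covol(V_k(A)\cap\CO^n)^{n_{J_k}+n_{J_{k+1}}}\ll T^{d_0D(\theta-\eps)} .\]
If $\theta=0$, there is no such flag for large $T$. In general, the number of rational flags of anticanonical height at most $H$ is $H^{1+o(1)}$ by \cite{FMT}. So there are at most $T^{d_0D(\theta-\eps)+o(1)}$ possibilities for $V_\bullet(A)$.

The map $x\mapsto V_\bullet(x)$ is equivariant. By Lemma \ref{lem:geometry}(2), if $A\in W(x,R)$, then $V_\bullet(x)$ lies within $O(R/T)$ of $V_\bullet(A)$. For $x$ uniform in a norm ball of $X^\circ$, the flag $V_\bullet(x)$ is uniform on a manifold of dimension $d_0D$, by orthogonal and unitary invariance. So the proportion of exceptional $x$ is at most
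\[T^{d_0D(\theta-\eps)+o(1)}(R/T)^{d_0D}=o(1).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with (2). Fix a small $\eps>0$ and a compactly supported Lipschitz function $\phi\ge0$ on $M_n(F_\infty)$. Put $\phi_x(x')=\phi((x'-x)/R)$. For any measurable $\iota$ with $|\iota|\le1$, consider
\[f(x')=(R^2/T)^{-d_0d}\int_{\CK\cdot x_T}\iota(x)\,\phi_x(x')\,dx .\]
By Lemma \ref{lem:geometry}, $f$ is bounded, supported in $\CK'\cdot x_T$, and has Lipschitz constant $O(1/R)$. Apply Proposition \ref{prop:count}(2) with $\theta'=\theta+\eps$, taking $\iota$ to be the sign of the error. This gives
\begin{multline*}
\int_{\CK\cdot x_T}\Bigl|\sum_A\phi_x(A)\,w_{\CP(\theta+\eps)}(A)-\kappa_\chi(\theta+\eps)\,c_\chi(x)(\log T)^r\int_{X^\circ}\phi_x\Bigr|\,dx\\
=o\bigl(T^{d_0d}(R^2/T)^{d_0d}(\log T)^r\bigr).
\end{multline*}
The set $\CP(\theta-\eps)\setminus\CP(\theta+\eps)$ has volume $O(\eps)$. By Proposition \ref{prop:count}(1), we may replace the weight by $w_{\CP(\theta-\eps)}$, and $\kappa_\chi(\theta+\eps)$ by $\kappa_\chi(\theta)$, at a relative cost of $O(\eps)$. By Lemma \ref{lem:miss}, applied with a constant multiple of $R$, the new weight equals $1$ on the support of $\phi_x$ for almost all $x$. Let $\eps\to0$. Then approximate the indicator function of the unit ball from above and below by functions $\phi$, using Lemma \ref{lem:geometry}(3). Finally, enlarge $\CK$. This proves (2).

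We turn to (1). Take $\theta=0$ in Proposition \ref{prop:count} and Lemma \ref{lem:miss}, and use a partition of unity. For a Lipschitz function $\phi$ supported in a compact set of cyclic matrices, we obtain
\begin{equation}\label{eq:macro}
\sum_{A\in X(\CO)}\phi(A/T)=\Bigl(\int\phi(x/T)\,c_\chi(x)\,dx+o(T^{d_0d})\Bigr)(\log T)^r .
\end{equation}
Let $\mathcal A$ be the set of cyclic $A\in X(\CO)$ of norm at most $T$ that lie within $\eps T$ of a non-cyclic matrix. Let $\CU$ be a small neighbourhood of $1$ in $G$. By \eqref{eq:unfold},
\[\#\mathcal A\ll\int_{\CU\cdot\mathcal A}\nu_x(\CU\CO^n)\,dx .\]
A cyclic integral matrix has a cyclic vector in a fixed finite subset of $\CO^n$. So each $x\in\CU\cdot\mathcal A$ equals $g\cdot\gamma$ with $\|g\|\le T^{O(1)}$, for suitable signs. Lemmas \ref{lem:mass}(2) and \ref{lem:marks}(2) then give $\nu_x(\CU\CO^n)\ll(\log T)^r$. By Lemma \ref{lem:geometry}(1), $\limsup_TT^{-d_0d}\Vol(\CU\cdot\mathcal A)$ tends to $0$ with $\eps$. Together with \eqref{eq:macro}, this shows that the number of cyclic $A\in X(\CO)$ with $\|A\|\le T$ is
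\[\Bigl(\int_{X_T}c_\chi(x)\,dx+o(T^{d_0d})\Bigr)(\log T)^r .\]
There are no other matrices if $\chi$ is regular. In general, their number is $o(T^{d_0d})$ by \cite[Corollary 1.3]{LSZ}. Comparing with \eqref{eq:global} gives (1).

For (3), \eqref{eq:global} and Lemma \ref{lem:geometry}(3) show that the centres in $\CK\cdot x_T$ of nonempty windows have volume
\[\ll T^{d_0d}(\log T)^r(R^2/T)^{d_0d}=o(T^{d_0d}).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
Conjugation by $\mathrm{diag}(-1,1,\dots,1)$ preserves $X(\Z)$ and permutes the $G$-orbits in $X^\circ$ transitively. So $c_\chi$ is constant by \eqref{eq:macro}. Theorem \ref{thm:main}(1) gives $c_\chi\Vol X_T\sim C(\chi)T^d$, and the result follows from Theorem \ref{thm:main}(2).
\end{proof}

\end{document}
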